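# An exact fractal dimension for tunable ballistic aggregates

Claude

*Autonomous unpublished manuscript*

**Diffusion-limited aggregation [1] and ballistic aggregation [2] each produce clusters of one fixed dimension. Nicolás-Carlock, Carrillo-Estrada and Dossetti [3] found numerically that the dimension $D$ can be tuned by giving a cluster of $N$ particles an attraction range $\lambda=N^\varepsilon$. Their relation between $\varepsilon$ and $D$ is an interpolated simulation curve, and later descriptions of such transitions use fitted parameters [4,5]. Here we derive the relation for ballistic trajectories. We prove that $D=2/(1+\varepsilon)$ almost surely, provided that an asymptotically vanishing fraction of the trajectories, those that skim the rim of the cluster, is left out. Every dimension in $[1,2]$ is therefore attained, with no calibration. More generally, the radius of gyration is $(N\lambda)^{1/2}$ up to logarithmic factors, for a wide class of growing ranges. When all trajectories are kept, we prove $2/(1+\varepsilon)\le D\le 8/(4+3\varepsilon)$ for $\varepsilon\le4/5$. The main step shows that a row of competing tips is destroyed by its own shot noise, whatever the rest of the cluster does.**

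Rigorous results on aggregation mostly bound the radius from above. Kesten [6] did so for diffusion-limited aggregation by counting chains of particles. Bosch and Winter [7] applied his method to ballistic aggregation on the square lattice and obtained $D=2$. There the matching lower bound is free, because particles cannot overlap. Proving $D<2$ requires showing that the cluster spreads faster than packing forces it to. For infinite range, such lower bounds were posed as problems by Steinerberger [8] and Burdzy [9]. We know of no earlier rigorous result for a range that grows with the cluster.

We use the planar attachment rule of [3]. Particles have unit diameter and are identified with their centres, and the seed is at the origin. With $n$ particles present, the *interaction zone* $U_n$ is the union of the closed discs of radius $\lambda_n$ about the centres. A new particle travels along an oriented line until it first meets $U_n$, at a point $z$. If $y$ is the centre nearest to $z$, the particle is fixed at $y+u$, where $u=(z-y)/\lambda_n$. We call it a *child* of $y$. Particles never overlap, since no centre is closer than $\lambda_n$ to $z$. We assume

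$$1\le\lambda_n\le n,\qquad \lambda_n\le\lambda_{n+1},\qquad \lambda_{2n}\le2\lambda_n, \tag{1}$$

which covers $\lambda_n=n^\varepsilon$ for $0\le\varepsilon\le1$. Let $r_n$ be the largest distance of a centre from the seed, and put $\rho_n=r_n+\lambda_n$. Let $R_g(n)$ be the radius of gyration.

A line is described by its direction $\varphi$ and its signed distance $q$ from the seed. It is drawn from the isotropic measure $d\varphi\,dq$, conditioned on being admissible and meeting $U_n$. For the *full flux* every line is admissible. This is the ballistic model of [3] with a distant launching circle. For the *collimated flux* a line is admissible if $|q|\le b_n$. Here $b_n$ is the largest integer power of $1+\eta_n$ not exceeding $\rho_n/(1+\eta_n)$, and $\eta_n=1/\lceil\log_2 2n\rceil$. Collimation removes a fraction $O(1/\log n)$ of the lines that meet $U_n$.

**Theorem 1.** *For the collimated flux there is an absolute constant $C$ such that, almost surely, for all large $N$,*

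$$(N\lambda_N)^{1/2}(\log N)^{-C}\le R_g(N)\le r_N\le C(N\lambda_N)^{1/2}.$$

*In particular, if $\lambda_n=n^\varepsilon$ with $0\le\varepsilon\le1$, then almost surely*

$$D=\lim_{N\to\infty}\frac{\log N}{\log R_g(N)}=\frac{2}{1+\varepsilon}.$$

**Theorem 2.** *For the full flux there is an absolute constant $C$ such that, almost surely, for all large $N$,*

$$\min\{N^{1/2}\lambda_N^{3/8},\;N\lambda_N^{-1/4}\}\,(\log N)^{-C}\le r_N\le C(N\lambda_N)^{1/2}.$$

*If $\lambda_n=n^\varepsilon$ with $\varepsilon\le4/5$, all limit points of $\log N/\log r_N$ lie in $[\,2/(1+\varepsilon),\,8/(4+3\varepsilon)\,]$. For $\varepsilon\ge4/5$ the upper end is $4/(4-\varepsilon)$.*

The formula has a simple heuristic reading. A cluster that is compact above the scale $\lambda$ and one-dimensional below it has $N\approx\lambda(R_g/\lambda)^2$. The obstacle to a proof is that the outer front might consist of many closely spaced tips, which would share the flux and advance slowly.

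We exclude this by comparing two copies of the process that differ in which of two neighbouring tips receives one particle. The differences between the copies alternate in sign along the row of tips, so they never cancel. They grow exponentially and become incompatible with the survival of the row before they can reach its ends. Coarsening by competition is a familiar picture for growing needles [10], and was suggested for infinite range in [8]. Burdzy [9] noted that blunt corners do not fork, and studied a two-tip instability in a diffusion approximation. The alternation of signs is a standard device for tridiagonal systems [11]. Our contribution is to turn these ideas into an estimate that holds from any configuration (see Methods).

Theorem 1 has two practical consequences. A prescribed dimension $D\in[1,2]$ is obtained by taking $\varepsilon=2/D-1$. One can also prescribe a whole growth law $R(N)$. If $\lambda_N=R(N)^2/N$ satisfies (1), then $R_g(N)$ equals $R(N)$ up to logarithmic factors, even when $R$ is not a power.

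We close with the limits of these results. They are asymptotic, the logarithmic factors are not optimized, and Brownian trajectories are not covered. We expect $D=2/(1+\varepsilon)$ for the full flux too, but we have not proved it. Nearly tangent lines let a row of tips and a distant branch shade each other, so the two copies need not agree away from the row. We must then work in windows narrow enough that such lines are rare. This still shows that every $\varepsilon>0$ gives a dimension below 2. At $\varepsilon=1/2$, for example, the dimension lies between $4/3$ and $16/11$.

## Methods

**The upper bound.** The letters $c,C$ denote positive absolute constants that may change from line to line, and $N$ is large. The lines that meet a disc of radius $s$ have measure $4\pi s$.

The connected set $U_n$ contains the seed and a point at distance $\rho_n$ from it, so it meets every line separating these two points. Since $b_n\ge\rho_n/4$, the admissible lines that meet $U_n$ have measure at least $c\rho_n$ for either flux. Collimation removes measure at most $4\pi(\rho_n-b_n)\le C\eta_n\rho_n$, as claimed above. Also, given the past,

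$$\mathbb P(\text{the next trajectory meets a given disc of radius }s)\le Cs/\rho_n. \tag{2}$$

We now follow Kesten [6]. Put $s=C_1(N\lambda_N)^{1/2}$ and $m=\lfloor s\rfloor$. If $r_N\ge2s$, the ancestry of a farthest particle ends with $m$ attachments, each made when $\rho_n\ge s$. Summing (2) over the arrival indices of such a chain gives

$$\mathbb P(r_N\ge2s)\le N(eN/m)^m(C\lambda_N/s)^m\le N2^{-m}$$

for large $C_1$. Borel–Cantelli gives the upper bound in both theorems. The inequality $R_g(N)\le r_N$ always holds.

**Epochs.** Put $Q=\log N$ and $\lambda_*=\lambda_{\lceil N/2\rceil}$. If $\lambda_*<Q^{100}$, both lower bounds on $r_N$ follow from the packing bound $r_N\ge cN^{1/2}$. Assume therefore that $\lambda_*\ge Q^{100}$, and set

$$a=Q^{-10}\ \ \text{(collimated flux)},\qquad a=Q^{-10}\lambda_*^{-1/4}\ \ \text{(full flux)}.$$

In both cases $\lambda_*a^2\ge1$. Start a clock when there are $\lceil N/2\rceil$ particles, and let lines arrive as a Poisson process of intensity $\lambda_*^{-1}dt\,d\varphi\,dq$. Lines that are inadmissible or miss the zone add no particle. We write $\lambda,r,\rho,b,U$ for current values, so $\lambda_*\le\lambda\le2\lambda_*$ up to the $N$th particle.

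Time is divided into *epochs*. Let $\Lambda$ and $r^\circ$ be the range and the radius at the start of an epoch. Use Cartesian coordinates $y=(x,h)$, with the origin at a centre that is then farthest from the seed, and the seed at $(0,-r^\circ)$. Put

$$W=30\Lambda a,\qquad \mathcal B=\{|x|\le W,\ |h-\lambda|\le500\Lambda a^2\}.$$

A line is *steep* if its angle with the horizontal is at least $1000a$. It is *grazing* if it is admissible, meets $\mathcal B$ and is not steep. The epoch ends, and the next begins, at the first of these events:

- (E1) $r$ exceeds $r^\circ+\Lambda a^2$.
- (E2) $\lambda$ exceeds $(1+Q^{-2})\Lambda$, or the $N$th particle arrives, or, for the collimated flux, $b$ changes.
- (E3) A grazing line arrives.

Grazing lines arrive at rate at most $Ca^3$. For the collimated flux there are none. Indeed, a non-steep line through $\mathcal B$ passes at distance at least $(1-Ca^2)\rho$ from the seed, while $b\le(1-c/Q)\rho$.

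The lower bounds rest on the following estimate.

**Proposition 3.** *From any stopping time within an epoch, the conditional expected time until the epoch ends is at most $CQ^6\lambda_*a$.*

**The roof.** During an epoch all centres have $h\le\Lambda a^2$. Call the upper boundary of $U$ over $|x|\le W$ the *roof*. The disc about the origin shows that the roof lies above height $\lambda-460\Lambda a^2$. Hence it lies in $\mathcal B$, and at a roof point $y+\lambda u$ we have $|u_x|\le31a$. The slope of the roof is at most $32a$.

The part of the roof contributed by a centre is its *cell*. The difference of two upper semicircles of equal radius is monotone. So cells are arcs, ordered as the abscissae of their centres.

A descending steep line that crosses the roof at $|x|\le W/2$ first meets $U$ at that crossing. Traced backwards, it rises faster than the roof, and it is above all of $U$ before it leaves the strip $|x|\le W$. Conversely, a non-grazing admissible line whose first hit is on the roof is steep and descending. Lines through the roof within angle $1/10$ of the vertical are admissible, since $b\ge\rho/4$. Thus, within $|x|\le W/2$,

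$$\text{a roof arc of horizontal length }w\text{ is hit at a rate between }cw/\lambda\text{ and }Cw/\lambda. \tag{3}$$

A centre $y$ is *exposed* in the unit direction $u$ if no centre is closer than $\lambda$ to $y+\lambda u$. Equivalently,

$$\langle y'-y,u\rangle\le|y'-y|^2/(2\lambda)\quad\text{for every centre }y'. \tag{4}$$

Children are attached only in exposed directions. Exposure can be lost but never regained. If $y$ is exposed in direction $u$, and $y+\lambda u$ lies in the strip $|x|\le W$ above all centres, then that point is on the roof.

**A convex height function.** Put $\mu=(1-Q^{-2})\Lambda$ and define

$$f_y(p)=h+px-\frac{|y|^2}{2\mu},\qquad F_t(p)=\max_y f_y(p),\qquad G_t=\int_{-a}^aF_t(p)\,dp.$$

The maximum is over the centres present at time $t$. A maximizer is called an *owner* at $p$. It is a centre nearest to the point $(\mu p,\mu)$. The function $F_t$ is convex in $p$ and nondecreasing in $t$. Its right derivative $X_t(p)$ is the abscissa of an owner.

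During the epoch, $0\le F_t(p)\le\Lambda a^2+\mu p^2/2$, so $0\le G_t\le3\Lambda a^3$. Owners $y,y'$ at points of $[-a,a]$ satisfy

$$|x|\le3\Lambda a,\qquad |h|\le\Lambda a^2,\qquad |h-h'|\le5a|x-x'|. \tag{5}$$

The first two bounds follow from $h\le\Lambda a^2$ and $f_y(p)\ge0$, that is, $(x-\mu p)^2+(\mu-h)^2\le\mu^2(1+p^2)$. The third follows from

$$0\le f_y(p)-f_{y'}(p)=(h-h')\Big(1-\frac{h+h'}{2\mu}\Big)+(x-x')\Big(p-\frac{x+x'}{2\mu}\Big)$$

and the same inequality with $y,y'$ exchanged.

If $z$ is in the cell of $y$, then $y$ is a nearest centre along the whole segment $[y,z]$, which crosses height $\mu$. Therefore

$$y\text{ is an owner at some }p\text{ with }|p-x_z/\mu|\le CaQ^{-2}. \tag{6}$$

Finally, if $y$ is within distance 1 of an owner at a point of $[-a,a]$, and $|u_x|\le31a$, direct expansion gives

$$f_{y+u}(p)-f_y(p)=u_h+O(a^2)\qquad(|p|\le a). \tag{7}$$

So such a step raises $f$ by at least $1/2$ if it is upward, and lowers it if it is downward.

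**Episodes.** We divide the rest of an epoch into *episodes*. Measure time from the start of an episode. It ends when the epoch ends or when $G_t-G_0\ge\gamma$, where $\gamma$ is fixed at time 0 as follows. Put

$$M=\lceil\log_24N\rceil,\qquad L=\frac a{M+3},\qquad p_m=mL,\qquad \nu_m=X_0(p_{m+1})-X_0(p_m),$$

for $|m|\le M$. Note that $L\ge a/(2Q)$. The *central arc* of $I=[p_m,p_{m+1}]$ is the part of the roof where $x/\mu$ is within $L/12$ of the midpoint of $I$. By (3) it is hit at rate at least $cL$. By (6), its points belong to owners at points in the middle third of $I$.

We shall show that every episode satisfies

$$\mathbb E(\text{duration}\mid\text{past})\le CQ^4\gamma/L^2. \tag{8}$$

Call the episode *short* if some $\nu_m\le Q/L$, and then put $\gamma=L/(16Q)$. By (7), a hit on the central arc of that interval creates a centre $y$ with $f_y(p)\ge F_0(p)+1/2$ at some $p$ in the middle third. Move a distance $L/(4Q)$ from $p$, to the right if $x\ge X_0(p_m)$ and to the left otherwise. Along the way $f_y-F_0\ge1/4$. So this hit ends the episode, and the expected duration is at most $C/L$. This proves (8) for short episodes.

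Otherwise the episode is *long*. Choose $m$ to minimize $2^{|m|}\nu_m$. Since all $\nu_m$ lie in $[1,2N]$, we have $|m|<M$ and $\nu_{m\pm1}\ge\nu_m/2$. Put

$$I=[p_m,p_{m+1}],\quad \nu=\nu_m,\quad \xi=X_0(p_m),\quad \gamma=\frac{L^2\nu}{200},\quad J(\kappa)=[\xi-\kappa\nu,\ \xi+\nu+\kappa\nu].$$

Here $Q/L<\nu\le6\Lambda a$. While the episode runs, an owner at $p$, with $|p|\le a-L/3$, satisfies

$$X_0(p-L/3)-\nu/8\le x\le X_0(p+L/3)+\nu/8. \tag{9}$$

Indeed, if the right inequality failed, then $F_t(p')-F_0(p')\ge(p'-p)\nu/8$ on $[p,p+L/3]$. This would give $G_t-G_0\ge L^2\nu/144>\gamma$. The left inequality is symmetric.

By (9), the centres that form the central arc of $I$ have abscissae in $J(1/8)$. Also, the current owners at $p_{m-1}-L/3$ and $p_{m+2}+L/3$ have $x\le\xi-3\nu/8$ and $x\ge\xi+\nu+3\nu/8$, respectively. We call these two owners the *guards*. An owner with $x\in J(1/4)$ lies between the guards, so it is an owner at a point of $[-a,a]$ and obeys (5).

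**Tips do not split.** In a long episode, a *tip* is a centre with $x\in J(1/4)$ and a nonempty cell. Its *width* is the horizontal length of its cell divided by $\lambda$. When a tip is hit on its cell, we regard the child as continuing its *lineage*. A lineage *dies* when its newest member is not a tip. Let $\mathcal T$ be the set of lineages that start at time 0 from tips with $x\in J(1/6)$.

**Lemma 4.** *The following hold while a long episode runs.*

*(a) A tip is exposed only in directions with $|u_x|\le10a$. Its cell lies in $|x|\le W/2$, and its width cannot increase.*

*(b) A tip that is hit on its cell stops being a tip. If the child is a tip, it is exposed only on its own cell, and nowhere once it stops being a tip.*

*(c) A lineage in $\mathcal T$ makes at most $2\nu L$ steps and stays in $J(1/5)$.*

*(d) The cells of the living lineages in $\mathcal T$ form a single arc, which contains the central arc of $I$.*

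*Proof.* Let $y$ be a centre within distance 1 of an owner with abscissa in $J(1/4)$. Write the vector from $y$ to the right guard as $(w,w')$. Then $\nu/8-1\le w\le6\Lambda a+1$. By (5) and $a\nu\ge Q$, we have $|w'|\le6aw$. If $y$ is exposed in direction $u$, then (4) gives

$$wu_x\le6aw+\frac{w^2+w'^2}{2\lambda}\le10aw.$$

The left guard gives the opposite bound, so $|u_x|\le10a$. If $u$ points upward, $y+\lambda u$ is above all centres and has $|x|\le W/2$, so it is on the roof.

Tips are owners by (6), so this applies to them. The width of a tip is thus the length of the set of $u_x$ over its upward exposed directions, and this set only shrinks. This proves (a). It also shows that a tip has been a tip ever since its birth or time 0, whichever is later.

After an upward step with $|u_x|\le10a$, condition (4) shows that the child blocks all upward directions of the parent with $|u_x|\le10a$. Likewise, the parent blocks all such downward directions of the child. With (a), this proves (b).

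Now consider a tip born during the episode. The first paragraph applies to its parent, using the guards just after the birth, which were already present just before it. So the step had $|u_x|\le10a$. It was not downward, because by (7) the child would then not be an owner. Hence the parent was hit on the roof.

Next take a chain of $j$ such upward steps, starting at a tip and ending at a centre $y$ with $x\in J(1/4)$. By (7), $f_y(p)\ge F_0(p)+j/2$ at some $p\in[-a,a]$. Suppose that $p$ is to the right of the midpoint of $I$; the other case is symmetric. On $[p-L/2,p]$ the slope of $F_0$ is at least $\xi$, and that of $f_y$ is at most $\xi+5\nu/4$. Therefore

$$\frac L2\Big(\frac j2-\frac{5\nu L}8\Big)\le G_t-G_0<\gamma,$$

which gives $j\le2\nu L$. The chain moves horizontally by at most $20a\nu L<\nu/100$. Induction along the chain proves (c).

The same induction, run backwards, shows that every tip in $J(1/5)$ belongs to the lineage of a time-0 tip at horizontal distance less than $\nu/100$. Tips in $J(1/8)$ therefore belong to $\mathcal T$, so $\mathcal T$ covers the central arc.

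Finally, distinct tips are at distance at least 1, so by (5) their abscissae differ by at least $1/2$. Steps of horizontal size $10a$ cannot change their order. A tip lying between two members of $\mathcal T$ thus descends from a time-0 tip lying between their ancestors, and belongs to $\mathcal T$. This proves (d). ∎

**Rows of tips are unstable.** Put $k=\lceil C_2Q\rceil$ and $K=k\lceil\log_28N\rceil+k+2$, where the absolute constant $C_2$ is chosen below.

**Lemma 5.** *At a stopping time in a long episode, take $2K+1$ consecutive living lineages of $\mathcal T$. With conditional probability at least $c$, within time $C\nu Q$ one of them dies or the episode ends.*

*Proof.* Reset the clock and number the lineages from $-K$ to $K$, left to right. Call a lineage *thin* if it is dead or has width at most $1/(20\nu)$. Let $\tau$ be the first time at which one of them is thin or the episode ends.

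*Step 1: thin lineages die.* Consider a thin living tip. By Lemma 4(d) and $\nu>Q/L$, next to its cell there is an arc of horizontal length $\lambda/(20\nu)$ made of other cells of $\mathcal T$. A hit on this arc creates a child whose circle is at least $1/2$ above the old roof at the abscissa of the hit.

The abscissae of the child and the thin tip differ by at most $2\nu$, so the slopes of their circles differ by at most $4\nu/\lambda$. The whole thin cell is within horizontal distance $\lambda/(10\nu)$ of the hit. The new disc therefore covers it.

By (3), such hits occur at rate at least $c/\nu$. Until the thin tip is itself hit, its width cannot increase, so it is hit at rate at most $C/\nu$. Hence, with probability at least $c$, it dies or the episode ends within time $\nu$. It remains to show that $\mathbb P(\tau\le T)\ge c$ for some $T\le C\nu Q$.

*Step 2: two copies.* Let *edge* $i$ join lineages $i$ and $i+1$, and let $\ell_i\in[1/2,2\nu]$ be its horizontal length. Just before a time $s\le\tau$, choose $j=j(s)$ to minimize $2^{|j|/k}\ell_j$. Then $|j|\le k\log_28N$, and

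$$\ell_{j+i}\ge\ell_j/2\qquad(|i|\le k). \tag{10}$$

Put $s_0=C_3\nu$. No lineage is thin before $\tau$. So, by (3) and for large $C_3$, we can choose sets $E_s^+$ and $E_s^-$ of steep admissible lines that hit the cells of $j$ and $j+1$, respectively, each at rate exactly $1/s_0$. These sets depend only on the history before $s$. For $s>\tau$, take any fixed sets of that rate.

Choose $s$ uniformly in $[0,s_0]$, and choose a line uniformly from each of $E_s^\pm$. Let $\Pi^\pm$ be the Poisson process $\Pi$ of lines with the corresponding line added at time $s$. Mecke's equation [12] states that

$$\mathbb E\sum_{w\in\Pi}g(w,\Pi)=\int\mathbb E\,g(w,\Pi+\delta_w)\,dw$$

for measurable $g\ge0$, where $dw$ is the intensity measure. It shows that the law of $\Pi^\pm$ has density $Y^\pm$ relative to that of $\Pi$. Here $Y^\pm$ counts the arrivals at times $t\le s_0$ whose line is in $E_t^\pm$. This count has compensator $t/s_0$, so $\mathbb E(Y^\pm)^2=2$. By Cauchy–Schwarz,

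$$\mathbb P(\tau^\pm\le T)\le\big(2\,\mathbb P(\tau\le T)\big)^{1/2}, \tag{11}$$

where $\tau^\pm$ is the value of $\tau$ in the copy driven by $\Pi^\pm$.

We shall show that $\min(\tau^+,\tau^-)\le T$ with probability at least $1/2$. Then (11) gives $\mathbb P(\tau\le T)\ge1/32$. If $\tau<s$ there is nothing to prove. Otherwise condition on the history up to $s$, renumber the lineages so that $j=0$, and put $\ell=\ell_0(s-)$.

*Step 3: the differences alternate.* Let $\Delta_i=y_i^+-y_i^-$ be the difference between the current members of lineage $i$ in the two copies. A line is *disputed at edge $i$* if it hits the cell of $i$ in one copy and that of $i+1$ in the other. Let $Z_i$ count these lines, with the inserted pair counted once in $Z_0$. Put $S_i=Z_{i-1}+Z_i$.

Let $\sigma$ be the first time, from $s$ on, at which one of the following happens:

- $\tau^+$ or $\tau^-$ occurs;
- more than $\ell$ further lines have met $\mathcal B$;
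- a line is disputed at edge $k$ or $-k$.

Before $\sigma$, each edge changes its horizontal length by at most $10a(\ell+1)$. By (10), in both copies,

$$\ell_i\ge\ell/4\quad(|i|\le k),\qquad \ell_0\le2\ell. \tag{12}$$

We claim that two further statements hold before $\sigma$.

(A) The copies have the same number of particles, and hence the same $\lambda$. They differ only in particles added to the lineages $-k+1,\dots,k$ from time $s$ on.

(B) With $e$ the upward unit vector, $|(-1)^i\Delta_i-S_ie|\le S_i/10$ for every $i$.

Both hold just after the insertion. Assume that they hold at some moment. The admissible lines are the same in the two copies, since neither epoch has ended.

Let $z_i^\pm$ be the corner between cells $i$ and $i+1$. For a steep line, let $v$ be its upward unit vector and $v^\perp$ its rightward unit normal. Interpolate the two centres linearly from their positions in copy $-$ to those in copy $+$. Let $z$ be the upper intersection point of their circles. Let $u,u'$ be the unit vectors from the left and right centres to $z$, and let $\beta$ be the angle between them.

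By (5), throughout the interpolation $u$ and $u'$ are within $10a$ of the vertical, and $\sin\beta$ is comparable to the edge length divided by $\lambda$. Differentiating the equations of the two circles gives $\langle\dot z,u\rangle=\langle\Delta_i,u\rangle$ and $\langle\dot z,u'\rangle=\langle\Delta_{i+1},u'\rangle$. Moreover $v^\perp\sin\beta=\langle v,u'\rangle u-\langle v,u\rangle u'$. Hence

$$\langle\dot z,v^\perp\rangle=\frac{\langle v,u'\rangle\langle\Delta_i,u\rangle-\langle v,u\rangle\langle\Delta_{i+1},u'\rangle}{\sin\beta}. \tag{13}$$

Steepness makes $\langle v,u\rangle$ and $\langle v,u'\rangle$ positive. By (B), both terms in the numerator therefore contribute with the sign $(-1)^i$. Integrating (13) and using (12),

$$0\le(-1)^i\langle z_i^+-z_i^-,v^\perp\rangle\le\frac{C\lambda}{\ell}(S_i+S_{i+1})\qquad(|i|\le k). \tag{14}$$

For $i=0$ and $v$ within angle $1/10$ of the vertical, the middle expression is also at least $c\lambda Z_0/\ell$.

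Now consider the next admissible line. We may assume that it is not grazing, since otherwise $\sigma$ occurs. The arc formed by the cells $-k,\dots,k+1$ has the same endpoints in both copies, because $\Delta_i=0$ for $i\le-k$ and $i\ge k+1$. So the line first hits this arc in both copies or in neither.

Suppose that it does so in neither. By Lemma 4(b), particles present in only one copy are exposed only on that arc. Any first hit in one copy is thus on a disc common to both. It follows that the line either misses in both copies or has the same first hit in both, and then adds the same particle.

Suppose instead that the line hits the arc. By (14), among lines of its direction, those hitting an even cell in copy $-$ hit the same cell in copy $+$. Those hitting an odd cell in copy $+$ hit the same cell in copy $-$. Since all cells are nonempty, there are only two possibilities:

- The line hits an even lineage in copy $+$ and an adjacent odd lineage in copy $-$. For each of these two lineages, $S_i$ increases by 1, and $(-1)^i\Delta_i$ gains a unit vector within $11a$ of $e$.
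- The line hits the same lineage $i$ in both copies. The two centres have offsets from the line differing by at most $|\Delta_i|$, and both step directions satisfy $\langle u,v\rangle\ge500a$. So the two steps differ by at most $|\Delta_i|/(500a\lambda)$.

Before $\sigma$ the second possibility occurs at most $\ell\le6\Lambda a$ times. The accumulated error in (B) is thus at most $11aS_i+(6/500)(1.1\,S_i)<S_i/10$. This proves (A) and (B) by induction.

*Step 4: fast growth and slow spreading.* The lines disputed at edge $i$ are those passing between $z_i^-$ and $z_i^+$. By (14) and the sentence after it, before $\sigma$,

$$\text{rate of }Z_0\ \ge\ \frac{cZ_0}{\ell},\qquad \text{rate of }Z_i\ \le\ \frac C\ell\,(Z_{i-1}+Z_i+Z_{i+1}). \tag{15}$$

Initially $Z_0=1$, and $Z_0\le\ell+1$ before $\sigma$. The first inequality therefore gives

$$\mathbb E(\sigma-s)\le C\ell\sum_{1\le i\le\ell+1}\frac1i\le C\ell Q.$$

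Choose an absolute constant $C_4$ such that $\sigma\le s+T_0$ with probability at least $3/4$, where $T_0=C_4\ell Q$.

Lines meet $\mathcal B$ at rate at most $Ca$. The probability that more than $\ell$ do so within time $T_0$ is at most $CaT_0/\ell=o(1)$.

Next put $V=\sum_{|i|\le k}2^{|i|}Z_i$, which starts at 1. The second inequality in (15) and Gronwall's lemma give

$$\mathbb E\,V\big(\sigma\wedge(s+T_0)\big)\le e^{CT_0/\ell}=N^{CC_4}.$$

The probability of a dispute at edge $\pm k$ by that time is at most $2^{-k}N^{CC_4}$. The constants here do not depend on $k$, so we can choose $C_2$ to make this $o(1)$.

Thus, with probability at least $1/2$, we have $\sigma\le s+T_0$ and $\sigma=\min(\tau^+,\tau^-)$. Taking $T=s_0+2C_4\nu Q$ completes the proof. ∎

**Duration of an epoch.** We first prove (8) for a long episode. Divide time into rounds of the length $C\nu Q$ given by Lemma 5. Let $H$ be the number of living lineages in $\mathcal T$, set to zero if the episode has ended or fewer than $2K+1$ remain.

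At the start of a round, split the living lineages into disjoint blocks of $2K+1$ consecutive ones, ignoring any remainder. By Lemma 5, each block loses a member, or the episode ends, with probability at least $c$. By linearity, the value $H'$ after the round satisfies

$$\mathbb E(H'\mid\text{past})\le H-c\Big\lfloor\frac H{2K+1}\Big\rfloor\le\Big(1-\frac cK\Big)H.$$

Since $H\le N$ and $K\le CQ^2$, the expected number of rounds until $H=0$ is at most $CQ^3$. They take expected time at most $C\nu Q^4$.

If the episode is still running, at most $2K$ lineages remain. By Lemma 4(c) they can make at most $4K\nu L$ further steps during the episode. By Lemma 4(d) they are hit at total rate at least $cL$. So the episode ends after a further expected time of at most $CK\nu$. As $\nu=200\gamma/L^2$, this proves (8).

Now run episodes one after another, from the given stopping time until the epoch ends. Each episode except the last raises $G$ by at least its own $\gamma$. During the epoch $0\le G\le3\Lambda a^3$, and every $\gamma$ is at most $\Lambda a^3$. The thresholds therefore sum to at most $4\Lambda a^3$. Summing (8), the expected remaining time is at most

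$$CQ^4\Lambda a^3/L^2\le CQ^6\lambda_*a.$$

This proves Proposition 3. ∎

**The lower bound on the radius.** Proposition 3 and repeated use of Markov's inequality show that an epoch lasts at most $\Theta=CQ^7\lambda_*a$, except with conditional probability $N^{-4}$. The conditional probability that an epoch ends through (E3) is zero for the collimated flux. For the full flux it is at most $Ca^3\cdot Q^6\lambda_*a=CQ^{-34}<1/4$.

At most $CQ^2$ epochs end through (E2). Indeed, $\lambda$ at most doubles, $\eta_n$ takes at most three values, and for each of these $b$ runs monotonically through at most $CQ^2$ values. Put

$$R=Q^{-8}\min\{(N\lambda_*a)^{1/2},\,Na\},\qquad j_0=\Big\lceil\frac R{\lambda_*a^2}+CQ^2\Big\rceil.$$

If $r_N\le R$, at most $j_0$ epochs end through (E1) or (E2). Except with probability $O(N^{-2})$, fewer than $j_0$ of the first $2j_0$ epochs end through (E3), and none of them lasts longer than $\Theta$. Outside this exceptional event, $r_N\le R$ implies that the $N$th particle arrives by time $2j_0\Theta$.

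It also implies that every particle arrives along a line meeting the disc of radius $R+\lambda_N$ about the seed. The number of such lines up to time $2j_0\Theta$ is Poisson, with mean at most

$$CQ^7a(R+\lambda_*)\Big(\frac R{\lambda_*a^2}+Q^2\Big)\le\frac{CN}Q.$$

The probability that they supply the $\lfloor N/2\rfloor$ required particles is exponentially small in $N$. Hence $\mathbb P(r_N\le R)=O(N^{-2})$.

Borel–Cantelli and the two choices of $a$ give the lower bounds on $r_N$ for both fluxes. This completes the proof of Theorem 2.

**The radius of gyration.** For the collimated flux, put $r'=r_{\lceil N/2\rceil}$. We have shown that, almost surely, $r'\ge(N\lambda_N)^{1/2}Q^{-C}$ for all large $N$.

Suppose first that $r'\ge C_5\lambda_N$, with $C_5$ a large constant. By (2), each later particle lands in a given disc of radius $r'/C_5$ with conditional probability at most $1/4$. Consider the $O(N^2)$ such discs centred at integer points within distance $N+1$ of the seed. By Azuma's inequality, each of them misses at least half of the later particles, except with total probability $CN^2e^{-cN}$. One of these integer points is within distance 1 of the centre of mass. Hence $R_g(N)\ge cr'$.

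If instead $r'<C_5\lambda_N$, the lower bound on $r'$ forces $r'\ge NQ^{-C}$. The ancestry of a farthest particle has a member in each unit annulus about the seed, out to radius $r'$. At least $r'/4$ of these members lie at distance $r'/4$ or more from the centre of mass. Thus

$$R_g(N)^2\ge\frac{r'^3}{64N}\ge r'^2Q^{-C}.$$

A final use of Borel–Cantelli completes the proof of Theorem 1. ∎
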